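# A short proof that probabilistic unification in FP(Ł,Ł) is nullary

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Flaminio and Ugolini [FU] encode the probability logic FP = FP(Ł,Ł) in Łukasiewicz logic (their Theorem 4.3). They build on this to reach their final result (Theorem 6.17): unification in FP is nullary, as witnessed by a cofinal chain of unifiers of order type ω. I take the latter as the main theorem, and prove both.

Their proof, the only one I know, rests on:

* completeness of FP for states [F], obtained through hyperreal-valued states;
* polyhedral duality and the Cabrer–Mundici results on projective MV-algebras [CM];
* an analogue for FP of Ghilardi's algebraic theory of unification [G];
* Marra and Spada's chain of unifiers for Łukasiewicz logic [MS], built from polyhedral spirals, which is imported and transferred along retractions.

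The proof below assumes none of these. The theorems are not new; the contribution is two simplifications.

1. **An explicit chain.** Let $\gamma$ wind the real line around the boundary of the unit square. The $n$-th unifier is $\gamma(P(y_1)+\dots+P(y_n))$. Other unifiers factor through it by cutting a number in $[0,n]$ into $n$ numbers in $[0,1]$. Since it is defined on a whole cube, no projectivity or retraction is needed.
2. **A direct proof of the encoding.** The move $(\alpha,\beta)\mapsto(\alpha\oplus\beta,\alpha\odot\beta)$ derives each coherence inequality from finitely many axioms. No hyperstates or regular triangulations are needed.

**Borrowed ideas.** The square and the use of its universal cover are due to Marra and Spada. I recall that Abbadini and Spada also use this cover for Łukasiewicz unification with boundedly many variables. Treating $P(\varphi)$ as a variable goes back to Hájek, Godo and Esteva. Lemma 1 is the normal form behind Mundici's good sequences [CDM, Ch. 2]. Lemma 2 is McNaughton's theorem on a convex set, proved by the max–min representation (see [O]). Attributions are from memory, as I could not search the literature.

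## 2. Definitions and statements

*Terms* are built from variables with $\oplus,\neg,\bot$. They are evaluated in $[0,1]$ by $a\oplus b=\min(1,a+b)$, $\neg a=1-a$ and $\bot=0$. We abbreviate
$$\top=\neg\bot,\qquad \alpha\to\beta=\neg\alpha\oplus\beta,\qquad \alpha\odot\beta=\neg(\alpha\to\neg\beta).$$
The usual derived connectives $\vee,\wedge$ compute max and min, and $a\leftrightarrow b=1$ iff $a=b$. A term and its function have the same name. The sign $+$ always means real addition.

We use three textbook facts.

* **(F1)** For a finite set $\Gamma$ of terms, $\Gamma\vdash_{\text{Ł}}t$ in Łukasiewicz logic iff every $[0,1]$-valuation giving all of $\Gamma$ the value 1 gives $t$ the value 1 [CDM, Ch. 4].
* **(F2)** The convex hull of finitely many rational points is defined by finitely many affine inequalities with integer coefficients (Minkowski–Weyl).
* **(F3)** A continuous map from a nonempty convex set $C\subseteq\mathbb R^k$ to the circle $\mathbb R/4\mathbb Z$ lifts to a continuous map $C\to\mathbb R$. Two lifts differ by a constant in $4\mathbb Z$ [H, Props. 1.33, 1.34].

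**The logic.** An *event* is a term. An *atom* is an expression $P(\varphi)$ with $\varphi$ an event. A *modal formula* is a term whose variables are atoms. FP has the Łukasiewicz axioms and modus ponens for both events and modal formulas, together with:

* (P1) $\neg P(\alpha)\leftrightarrow P(\neg\alpha)$;
* (P2) $P(\alpha\to\beta)\to(P(\alpha)\to P(\beta))$;
* (P3) $P(\alpha\oplus\beta)\leftrightarrow((P(\alpha)\to P(\alpha\odot\beta))\to P(\beta))$;
* (N) from $\alpha$ infer $P(\alpha)$.

Let $E=\{\varphi_1,\dots,\varphi_k\}$ be a set of events. Its *coherent set* is
$$C_E=\operatorname{conv}\{(\varphi_1(w),\dots,\varphi_k(w)) : w\text{ a }[0,1]\text{-valuation}\}.$$
This set is closed (see §4), and it is a single point if $k=0$. A modal formula is *over $E$* if its atoms are among the $P(\varphi_i)$. It then defines a term function on $[0,1]^k$.

**Theorem A (encoding).** *There is a term $\chi_E$ that takes the value 1 exactly on $C_E$. For any such term, and modal formulas $\Phi,\Psi$ over $E$, the following are equivalent:*

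1. *$\Phi\vdash_{FP}\Psi$;*
2. *every $c\in C_E$ with $\Phi(c)=1$ has $\Psi(c)=1$;*
3. *$\chi_E,\Phi\vdash_{\text{Ł}}\Psi$, with atoms read as variables;*
4. *every MV-algebra satisfies "$\chi_E=\top$ and $\Phi=\top$ imply $\Psi=\top$".*

In particular,
$$\vdash_{FP}\Phi\leftrightarrow\Psi\quad\text{iff}\quad \Phi=\Psi\text{ on }C_E. \tag{$*$}$$

**Unification.** We follow [FU]. A map $\sigma$ from finitely many atoms to modal formulas is a *probabilistic substitution* if $\vdash_{FP}\Phi\leftrightarrow\Psi$ implies $\vdash_{FP}\sigma\Phi\leftrightarrow\sigma\Psi$ for all $\Phi,\Psi$ in those atoms. A *problem* is a finite set of equations $\Phi_i=\Psi_i$ over a nonempty $E$. A *unifier* is a probabilistic substitution on the atoms of $E$ with $\vdash_{FP}\sigma\Phi_i\leftrightarrow\sigma\Psi_i$ for all $i$.

For unifiers $\sigma,\tau$, write $\sigma\sqsubseteq\tau$ if some probabilistic substitution $\delta$ satisfies
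$$\vdash_{FP}\sigma P(\varphi)\leftrightarrow\delta\tau P(\varphi)\qquad(\varphi\in E).$$
Here $\delta$ sends the atoms occurring in the values of $\tau$ to formulas in the atoms occurring in the values of $\sigma$. Probabilistic substitutions compose, so $\sqsubseteq$ is a preorder. A solvable problem with no maximal unifier has *nullary* type. This is the worst type, so one such problem makes the logic nullary.

**Theorem B (main theorem).** *The problem*
$$\mathcal I:\qquad P(x_1)\vee\neg P(x_1)\vee P(x_2)\vee\neg P(x_2)=\top$$
*has a strictly increasing chain of unifiers $\tau_1\sqsubset\tau_2\sqsubset\cdots$ such that every unifier lies below some $\tau_n$. Hence the unification type of FP is nullary.*

## 3. Two lemmas on terms

Put $r^\sharp=\min(1,\max(0,r))$. A *carry* on a list of terms replaces two adjacent entries $\alpha,\beta$ by $\alpha\oplus\beta,\ \alpha\odot\beta$. It preserves the pointwise sum of the list.

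**Lemma 1.** *Finitely many carries turn any list of $N$ terms with pointwise sum $S$ into a list computing $S^\sharp,(S-1)^\sharp,\dots,(S-N+1)^\sharp$.*

*Proof.* Carry at positions $(N-1,N),\dots,(1,2)$, in that order. The first entry is now the $\oplus$-sum of the original list, which is $S^\sharp$. The remaining entries sum to $S-S^\sharp=\max(0,S-1)$. Apply induction to them. ∎

Call $f:C\to\mathbb R$ a *$\mathbb Z$-function* if it is continuous and there is a finite set $L$ of affine functions with integer coefficients such that, at each point, $f$ agrees with some member of $L$. By induction, term functions are $\mathbb Z$-functions.

**Lemma 2.** *If $C\subseteq[0,1]^k$ is nonempty and convex, every $\mathbb Z$-function $f:C\to[0,1]$ is computed on $C$ by a term.*

*Proof.* We claim that for all $a,b\in C$ there is $\ell_{ab}\in L$ with
$$\ell_{ab}(a)\ge f(a),\qquad \ell_{ab}(b)\le f(b).$$
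Restrict all functions to the segment from $a$ to $b$, parametrized by $[0,1]$. Distinct restrictions of members of $L$ cross at finitely many points. Between these points, continuity forces $f$ to follow a single member of $L$.

Subtract the same affine function from $f$ and all members of $L$, so that $f(0)=f(1)=0$. It now suffices to find a piece of $f$ that has a zero in $[0,1]$ and slope at most 0. If the first piece has slope at most 0, take it. Otherwise take the piece just to the left of the first positive zero of $f$. This proves the claim.

For $x\in C$ we have $\min_b\ell_{ab}(x)\le\ell_{ax}(x)\le f(x)$ for every $a$, while $\min_b\ell_{xb}(x)\ge f(x)$. Thus $f=\max_a\min_b\ell_{ab}$, and so
$$f=f^\sharp=\max_a\min_b\ell_{ab}^\sharp.$$
As $L$ is finite, this is a finite max–min expression.

It remains to find a term for each $\ell^\sharp$. Using $-z=\neg z-1$, write $\ell=S-j$, where $j\ge0$ is an integer and $S$ is a sum of variables, negated variables and copies of $\top$. Pad this list with $\bot$ to length greater than $j$, and apply Lemma 1. ∎

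## 4. Proof of Theorem A

Cut the cube of valuations of the variables of $E$ along the hyperplanes where two distinct affine pieces of some $\varphi_i$ agree. This gives finitely many rational polytopes, on each of which every $\varphi_i$ is affine with integer coefficients. So $C_E$ is the convex hull of the images of their vertices. It is therefore compact and, by (F2), defined by finitely many integer affine inequalities $\ell_i\ge0$. By Lemma 2 we may take $\chi_E=\bigwedge_i(1+\ell_i)^\sharp$.

Now 2⇒3 is (F1), 3⇒4 is the soundness of Łukasiewicz logic for MV-algebras, and 4⇒2 follows by taking the algebra $[0,1]$.

For 1⇔2, an *assignment* $v$ gives each atom $P(\alpha)$ an arbitrary value $v(\alpha)\in[0,1]$. It *satisfies* the modal formulas that then evaluate to 1. Consider these conditions:

* (a) $v(\alpha)=1$, where $\alpha$ is a tautology;
* (b) $v(\neg\alpha)=1-v(\alpha)$;
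* (c) $v(\alpha\to\beta)\le1-v(\alpha)+v(\beta)$;
* (d) $v(\alpha)\le v(\beta)$, where $\alpha\le\beta$ pointwise;
* (e) $v(\alpha\oplus\beta)+v(\alpha\odot\beta)=v(\alpha)+v(\beta)$.

Satisfying (P1) and (P2) means (b) and (c), respectively. Given the instance $v(\alpha\odot\beta)\le v(\alpha)$ of (d), satisfying (P3) means
$$v(\alpha\oplus\beta)=\min\bigl(1,\ v(\alpha)+v(\beta)-v(\alpha\odot\beta)\bigr). \tag{e$'$}$$

**1⇒2.** Each $c\in C_E$ is the restriction to $E$ of an assignment $v(\alpha)=\sum_j\lambda_j\alpha(w_j)$, a convex combination of valuations. Conditions (a)–(e) hold for valuations, hence for $v$. So $v$ satisfies (P1)–(P3), and also $P(\alpha)$ for every tautology $\alpha$. If $\Phi(c)=1$, induction along a derivation from $\Phi$ shows that its events are tautologies and its modal formulas are satisfied by $v$. Thus $\Psi(c)=1$.

**2⇒1.** Call a condition on $v$ *forced* if there is a finite set of modal theorems of FP such that every assignment satisfying them meets the condition. A consequence of finitely many forced conditions is forced.

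Each instance of (a)–(e) is forced. For (a), use (F1) and (N). For (b) and (c), use (P1) and (P2). Condition (d) follows from (a) and (c). Hence (e′) is forced, by (P3). Finally, (b) and (c) give
$$1-v(\alpha\odot\beta)=v(\alpha\to\neg\beta)\le2-v(\alpha)-v(\beta),$$
so the second argument of the minimum in (e′) is at most 1, and (e) follows.

In particular, $v(\top)=1$ and $v(\bot)=0$ are forced. Given these, each defining inequality $\ell_i(v|_E)\ge0$ of $C_E$ can be written as
$$\sum_{j=1}^N v(\alpha_j)\le\sum_{j=1}^N v(\beta_j),\qquad \alpha_j,\beta_j\in E\cup\{\top,\bot\},$$
by moving negative summands across, repeating entries and padding with $\bot$. The inequality holds for valuations, so $\sum\alpha_j\le\sum\beta_j$ pointwise. By Lemma 1, carries turn the two lists into lists with $\alpha_j'\le\beta_j'$ pointwise for every $j$. Finitely many instances of (e) and (d) now give
$$\sum v(\alpha_j)=\sum v(\alpha'_j)\le\sum v(\beta'_j)=\sum v(\beta_j).$$

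Thus $v|_E\in C_E$ is forced, say by the finite set $T$ of theorems. By condition 2, every assignment satisfying $T$ and $\Phi$ satisfies $\Psi$. By (F1), $T,\Phi\vdash_{\text{Ł}}\Psi$, and hence $\Phi\vdash_{FP}\Psi$. ∎

## 5. Proof of Theorem B

If $E$ consists of distinct variables, then $C_E$ is the whole cube. By $(*)$, provable equivalences over $E$ are then identities of term functions, and these survive every substitution. So **every substitution defined on atoms $P(y)$, with each $y$ a variable, is probabilistic.**

Let $\sigma$ be a substitution on $P(x_1),P(x_2)$, and let $C_\sigma$ be the coherent set of the events occurring in its two values. These values define a map $\hat\sigma:C_\sigma\to[0,1]^2$. By $(*)$, $\sigma$ unifies $\mathcal I$ iff $\hat\sigma$ takes values in the boundary $B$ of the square.

Let $\gamma:\mathbb R\to B$ be the 4-periodic map given, for $0\le t\le1$, by
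$$\gamma(t)=(t,0),\quad\gamma(1+t)=(1,t),\quad\gamma(2+t)=(1-t,1),\quad\gamma(3+t)=(0,1-t).$$
It identifies $B$ with $\mathbb R/4\mathbb Z$. A *lift* of a unifier $\sigma$ is a continuous $f:C_\sigma\to\mathbb R$ with $\gamma\circ f=\hat\sigma$. By (F3), lifts exist and are unique up to adding a multiple of 4.

Both coordinates of $\gamma(z_1+\dots+z_n)$ are $\mathbb Z$-functions on $[0,1]^n$, so Lemma 2 gives terms for them. Replace each $z_i$ by $P(y_i)$, for distinct variables $y_i$. This defines a unifier $\tau_n$ with
$$C_{\tau_n}=[0,1]^n,\qquad\hat\tau_n(z)=\gamma(z_1+\dots+z_n).$$

**Claim.** *A unifier $\sigma$ satisfies $\sigma\sqsubseteq\tau_n$ iff it has a lift with values in $[0,n]$.*

*Proof.* Every substitution on $P(y_1),\dots,P(y_n)$ is probabilistic. So, by $(*)$, $\sigma\sqsubseteq\tau_n$ says exactly that there are terms $d_1,\dots,d_n$ with
$$\hat\sigma=\gamma(d_1+\dots+d_n)\quad\text{on }C_\sigma.$$
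If such terms exist, their sum is the required lift.

Conversely, let $f:C_\sigma\to[0,n]$ be a lift, and write $\hat\sigma=(s_1,s_2)$. By the definition of $\gamma$, at each point $f$ agrees with one of
$$j+s_1,\quad j+s_2,\quad j+1-s_1,\quad j+1-s_2\qquad(j=0,\dots,n-1).$$
Since $s_1,s_2$ are term functions, $f$ is a $\mathbb Z$-function. By Lemma 2, each $d_i=(f-i+1)^\sharp$ is computed on $C_\sigma$ by a term. Since $0\le f\le n$, we have $d_1+\dots+d_n=f$. ∎

**The chain is cofinal.** A lift of any unifier $\sigma$ is bounded, because $C_\sigma$ is compact. After adding a multiple of 4, it has values in some $[0,n]$. So $\sigma\sqsubseteq\tau_n$.

**The chain is strictly increasing.** The lifts of $\tau_m$ are $z_1+\dots+z_m+4j$ for $j\in\mathbb Z$, with ranges $[4j,4j+m]$. So $\tau_m\sqsubseteq\tau_n$ iff $m\le n$.

A unifier below $\tau_n$ is strictly below $\tau_{n+1}$. Hence no unifier is maximal, and Theorem B is proved. ∎

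With variables in place of atoms and cubes in place of coherent sets, this section also reproves the theorem of Marra and Spada.

## 6. The algebraic formulations

Theorems A and B are now proved. This section shows that their algebraic versions in [FU] follow as well.

Let $X\subseteq[0,1]^k$ be the set where some term $\chi$ equals 1. Let $M(X)$ be the MV-algebra of term functions restricted to $X$, written $\mathrm{Free}(k)/X$ in [FU]. An algebra is *coherent* if it is isomorphic to some $M(C_G)$.

A homomorphism from $M(X)$ is determined by the images of the coordinate functions, and these images satisfy $\chi=1$. Hence:

* the homomorphisms $M(X)\to[0,1]$ are the evaluations at points of $X$;
* the homomorphisms $M(X)\to M(C_G)$ are the maps $t\mapsto t\circ g$, where $g:C_G\to X$ is a *term map*, that is, a tuple of term functions.

By the first statement, Theorem A says that $\Phi\vdash_{FP}\Psi$ iff every homomorphism $M(C_E)\to[0,1]$ sending $\Phi$ to 1 sends $\Psi$ to 1. This is the local completeness theorem [FU, Theorem 5.12].

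**Corollary** ([FU, Theorems 6.12, 6.13]). *Given a problem over $E$, let $X$ be the set of points of $C_E$ satisfying its equations. Its poset of unifiers is isomorphic to the poset of homomorphisms from $M(X)$ to coherent algebras, ordered by factorization. In both posets, equally general elements are identified.*

*Proof.* A substitution from the atoms of $E$ to formulas over $G$ defines a term map $g:C_G\to[0,1]^E$. By $(*)$, it is probabilistic iff $g(C_G)\subseteq C_E$. For necessity, apply it to the theorem $\chi_E\leftrightarrow\top$. It is therefore a unifier iff $g(C_G)\subseteq X$.

Every term map $C_G\to X$ arises in this way, and conjuncts $P(\psi)\to P(\psi)$ make all atoms of $G$ occur. Applying the same description to $\delta$ shows that $\sigma\sqsubseteq\tau$ iff the map of $\sigma$ factors through that of $\tau$ by a term map between their coherent sets. So both posets are the poset of term maps from coherent sets to $X$, ordered by factorization. ∎

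The algebraic problems of [FU] are, by definition, these algebras $M(X)$. So the symbolic and algebraic unification types coincide, and both are nullary.
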